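# Chern's theorem on the six-sphere is stable under C⁰ perturbations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chern proved that no complex structure on $S^6$ is compatible with the $G_2$-invariant 2-form $\omega$. We replace compatibility by an inequality that involves no derivatives of the complex structure. On a ball of radius $r$, a complex structure with $\|J\|\le K$ and $|\omega_J^{2,0}|\le c(K)\,r$ has indefinite $\omega_J^{1,1}$. The power of $r$ is optimal. We also show that every complex structure on $S^6$ has uniform distance at least $1/\sqrt5$ from the octonionic almost complex structure, and that integrability is preserved by uniform limits. Finally, we answer, in the real-analytic category, Bryant's question on the generality of local $\omega$-compatible complex structures.

## 1. Introduction

A *complex structure* is a smooth integrable almost complex structure. We write $\alpha_J^{p,q}$ for the $J$-type components of a form, $|\cdot|$ for the pointwise norm of a form, $\|\cdot\|$ for the pointwise operator norm, and $\|\cdot\|_2$ for the $L^2$ norm.

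Let $M$ be a compact connected 6-manifold with an $SU(3)$-structure $(g,\mathsf J,\omega,\Upsilon)$. Each tangent space can then be identified with $\mathbb C^3$ so that $g$ is Euclidean and $\mathsf J,\omega,\Upsilon$ become
$$J_0=i,\qquad \omega_0=\sum dx_j\wedge dy_j,\qquad \Upsilon_0=dz_1\wedge dz_2\wedge dz_3 .$$
We assume that $\omega$ is *elliptic definite* in the sense of Bryant [Br], that is,
$$d\omega=\lambda\wedge\omega+\mu\operatorname{Im}\Upsilon$$
for a 1-form $\lambda$ and a function $\mu>0$. The structure is *strictly nearly Kähler* if $d\omega=3\operatorname{Im}\Upsilon$ and $d\operatorname{Re}\Upsilon=2\omega^2$. In that case $\mathrm{Ric}=5g$ [G1]. The main example is the unit sphere $S^6$ with its $G_2$-invariant structure.

### Previous results

An almost complex structure $J$ is *$\omega$-compatible* if $\omega^{2,0}_J=0$.

**Theorem (Chern; Bryant [Br]).** *If $J$ is an $\omega$-compatible complex structure on a connected open subset of $M$, then $\omega$ has Hermitian signature $(2,1)$ or $(1,2)$. Consequently $S^6$ has no $\omega$-compatible complex structure.*

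See also [TU]. Daurtseva [Da] independently excluded the definite case on nearly Kähler manifolds; her term "positively tamed" includes compatibility. Chern's proof uses $(d\omega)^{3,0}=\partial(\omega^{2,0})$, so perturbing it requires control of the *derivative* of $\omega^{2,0}_J$.

Blanchard [Bl] and LeBrun [Le] excluded complex structures orthogonal for the round metric. The extensions and related results in [BH, Ta, Zh, Kr, Wi, Ph] work by controlling curvature or first derivatives.

In 2026 Alpöge and Claude [AC] constructed complex structures on $S^6$, and Engel [En] gives a self-contained proof. So the compatibility hypothesis in Chern's theorem cannot simply be dropped. The question is how close to compatible a complex structure can be.

### New results

**Theorem A.** *For every $K\ge1$ there is $c=c(M,K)>0$ with the following property. Let $J$ be a complex structure on a ball $B_r(p)\subset M$, with $0<r\le 1$, such that*
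$$\|J\|\le K\qquad\text{and}\qquad |\omega_J^{2,0}|\le c\,r\qquad\text{on }B_r(p).$$
*Then $\omega_J^{1,1}$ is nondegenerate, of constant signature $(2,1)$ or $(1,2)$.*

*Consequently, every complex structure on $S^6$ with $\|J\|\le K$ satisfies $\max|\omega_J^{2,0}|>c(S^6,K)$.*

Chern's theorem is the case $\omega^{2,0}_J=0$. His hypothesis has codimension six in the bundle of almost complex structures, whereas ours has nonempty interior when $K>1$. No modulus of continuity of $J$ enters the constant.

For $K>1$, the bound $cr$ cannot be replaced by any $\varphi(r)$ with $\varphi(r)/r\to\infty$ as $r\to0$. Indeed, the constant structure $J_0$ in normal coordinates is integrable and has $\omega^{1,1}>0$ and $|\omega^{2,0}|=O(r)$.

Near $\mathsf J$ we obtain an explicit constant.

**Theorem B.** *Let $M$ be strictly nearly Kähler with $b_3(M)=0$, for example $S^6$. Every complex structure $J$ on $M$ satisfies*
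$$\max_M\|J-\mathsf J\|\ \ge\ 1/\sqrt5 .$$

Non-integrability is obviously an open condition in the $C^1$ topology. Our estimates show that it is open in the $C^0$ topology, in every dimension.

**Theorem C.** *A smooth almost complex structure that is a locally uniform limit of complex structures is integrable.*

In particular, each smooth structure excluded by any of the results cited above has a $C^0$-neighbourhood that contains no complex structure.

An $\omega$-compatible complex structure satisfies *Chern's identity* $(d\omega)^{3,0}=0$. Bryant [Br, Remark 1] asked whether there are further local restrictions, and how general the local solutions are. He constructed solutions depending on two holomorphic functions of three variables.

**Theorem D.** *Let $\omega$ be the $G_2$-invariant form on $S^6$. Every complex structure $J_p$ on $T_pS^6$ with $\omega^{2,0}=0$ and $(d\omega)^{3,0}=0$ extends to a real-analytic $\omega$-compatible complex structure near $p$. The germs of such structures with value close to $J_p$ are parametrised by two holomorphic functions of five variables and one of four variables, normalised as in Section 6.*

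Thus Chern's identity is the only pointwise restriction on a compatible complex structure.

The constant in Theorem A comes from a compactness argument and is not explicit. We do not decide whether it can be taken independent of $K$, or whether $\omega$ can tame a complex structure on $S^6$.

To prove Theorem A, we test Chern's identity against $(3,0)$-forms $\partial u_1\wedge\partial u_2\wedge\partial u_3$, where the $u_j$ solve a scalar elliptic equation. Integrability bounds these forms and their exterior derivatives without any control on the derivatives of $J$. Homogenization theory then identifies their weak limits.

## 2. Estimates that do not involve derivatives of $J$

In this section $B$ is the unit ball of $\mathbb R^{2m}=\mathbb C^m$, $m\ge2$, with the standard $J_0$ and $\omega_0$. We identify vectors with covectors by the Euclidean metric.

Let $J$ be an almost complex structure with $\|J\|\le K$, and put $h=(\omega_0)^{1,1}_J$. The bilinear form $h(\cdot,J\cdot)$ is symmetric, and $h(v,Jv)=\omega_0(v,Jv)$. If $|\omega_0-h|\le\frac12$, then $h$ is nondegenerate, it induces the same orientation as $\omega_0$, and the inverse of the matrix of $h(\cdot,J\cdot)$ has norm at most $2K$.

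For $\delta\le\frac12$, call $J$ *$(K,\delta)$-admissible* if
$$\|J\|\le K,\qquad |\omega_0-h|\le\delta,\qquad h>0 .$$
In that case
$$\tfrac1{2K}|v|^2\le \omega_0(v,Jv)=h(v,Jv)\le K|v|^2. \tag{1}$$

Put $d^cu=-du\circ J$, so that $2\partial u=du+i\,d^cu$, and put $A=J_0J^{T}$. Then
$$d^cu=J_0A\,du,\qquad \langle A\xi,\zeta\rangle=\omega_0(J_0\xi,JJ_0\zeta), \tag{2}$$
$$dd^cu\wedge\frac{\omega_0^{m-1}}{(m-1)!}=\operatorname{div}(A\nabla u)\,\mathrm{vol}. \tag{3}$$
For admissible $J$, (1) and (2) give
$$\|A\|\le K,\qquad \langle A\xi,\xi\rangle\ge\tfrac1{2K}|\xi|^2,\qquad \|A-A^T\|\le2K\delta. \tag{4}$$

**Lemma 1.** *There are $\delta,C>0$, depending only on $K$ and $m$, with the following property. For every $(K,\delta)$-admissible complex structure on $B$, all real $u,v\in C^\infty(B)$, and all real $\chi\in C_c^\infty(B)$,*
$$\|\chi\,dd^cu\|_2\le C\|\chi\operatorname{div}(A\nabla u)\|_2+C\big\||d\chi|\,|du|\big\|_2, \tag{5}$$
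$$\|\chi\,\partial u\wedge\partial v\|_2\le C\|\chi(u\,dd^cv-v\,dd^cu)\|_2+C\big\||d\chi|\,(|u||dv|+|v||du|)\big\|_2. \tag{6}$$

*Proof.* For a real 2-form $E$, define $Q(E)$ by $Q(E)\,\mathrm{vol}=E\wedge E\wedge\omega_0^{m-2}$. For any real 1-form $a$, Stokes' theorem gives
$$\Big|\int\chi^2Q(da)\Big|=\Big|\int2\chi\,d\chi\wedge a\wedge da\wedge\omega_0^{m-2}\Big|\le C\|\chi\,da\|_2\,\big\||d\chi|\,|a|\big\|_2. \tag{7}$$

Let $G$ be a real $(1,1)$-form, and let $\rho$ be a real form of type $(2,0)+(0,2)$. The pointwise Hodge–Riemann identities for $h$ are
$$\begin{aligned}
G\wedge h^{m-1}&=(m-1)!\,(\operatorname{tr}_hG)\,\mathrm{vol}_h,\\
G^2\wedge h^{m-2}&=(m-2)!\,\big((\operatorname{tr}_hG)^2-|G|_h^2\big)\mathrm{vol}_h,\\
\rho^2\wedge h^{m-2}&=(m-2)!\,|\rho|_h^2\,\mathrm{vol}_h .
\end{aligned}$$
By (1), the metric of $h$ is uniformly equivalent to the Euclidean metric. Replacing $h$ by $\omega_0$ on the left produces errors $O(\delta)|G|$, $O(\delta)|G|^2$ and $O(\delta)|\rho|^2$ respectively. So for small $\delta$ there is $\kappa=\kappa(K,m)>0$ with
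$$\kappa|G|^2\le -Q(G)+C|G\wedge\omega_0^{m-1}|^2,\qquad \kappa|\rho|^2\le Q(\rho). \tag{8}$$

Since $J$ is integrable, $dd^cu=2i\partial\bar\partial u$ has type $(1,1)$. Take $G=dd^cu$ in (8), multiply by $\chi^2$, and integrate. Then (3), and (7) with $a=d^cu$, give (5) by Young's inequality.

For (6), take $a=u\,d^cv-v\,d^cu$. Then $da=\rho+D$, where
$$\rho=du\wedge d^cv-dv\wedge d^cu=4\operatorname{Im}(\partial u\wedge\partial v),\qquad D=u\,dd^cv-v\,dd^cu .$$
By (8), $Q(da)\ge\frac\kappa2|\rho|^2-C|D|^2$. With (7) and Young's inequality this gives
$$\|\chi\rho\|_2\le C\|\chi D\|_2+C\big\||d\chi|\,|a|\big\|_2 .$$
Finally, $\partial u\wedge\partial v=\frac i2\rho^{2,0}$, so $|\partial u\wedge\partial v|\le C|\rho|$. ∎

Estimate (6) is in the spirit of the Chern–Levine–Nirenberg inequalities. We also need a version of the Murat–Tartar div–curl lemma [Mu].

**Lemma 2.** *Let $1<p,q<\infty$ with $1/p+1/q<1$. Let $\alpha_n,\sigma_n$ be smooth forms on $B$ with $\alpha_n\rightharpoonup\alpha$ in $L^p_{\rm loc}$ and $\sigma_n\rightharpoonup\sigma$ in $L^q_{\rm loc}$. If $d\alpha_n$ and $d\sigma_n$ are bounded in $L^1_{\rm loc}$, then $\alpha_n\wedge\sigma_n\to\alpha\wedge\sigma$ as distributions.*

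*Proof.* After multiplying by a cutoff, we may work on a flat torus. Let $\mathcal G$ be its Green operator and $\mathcal H$ the harmonic projection. Write $\alpha_n=d\phi_n+\tau_n$, where
$$\phi_n=d^*\mathcal G\alpha_n,\qquad \tau_n=\mathcal H\alpha_n+d^*\mathcal G\,d\alpha_n .$$
By the Calderón–Zygmund estimates, $\tau_n$ converges weakly in $L^p$, and $\phi_n$ converges weakly in $W^{1,p}$, hence strongly in $L^p$. The operator $d^*\mathcal G$ is convolution with an integrable kernel, so it is compact on $L^1$. Therefore $\tau_n$ converges strongly in $L^1$, and by interpolation in $L^s$ for every $s<p$.

Decompose $\sigma_n=d\phi_n'+\tau_n'$ in the same way. Since $1/p+1/q<1$, each product containing $\tau_n$ or $\tau_n'$ pairs a strongly convergent sequence with a weakly convergent one in dual spaces. The remaining product is $d\phi_n\wedge d\phi_n'=d(\phi_n\wedge d\phi_n')$, and the same argument applies to $\phi_n\wedge d\phi_n'$. ∎

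The next lemma adapts Chern's determinant argument to the weak limits that will arise.

**Lemma 3.** *Let $A$ be a real symmetric positive definite endomorphism of $(\mathbb R^6)^*$, and extend $T=1+iJ_0A$ complex-linearly. Then*
$$Tdz_1\wedge Tdz_2\wedge Tdz_3\wedge\operatorname{Im}\Upsilon_0\neq0 .$$

*Proof.* In the basis $(dz,d\bar z)$, $A$ has the positive definite Hermitian matrix $\begin{pmatrix}a&b^*\\ b&\bar a\end{pmatrix}$. Since $J_0dz_j=-i\,dz_j$,
$$Tdz_j=\sum_k\big((1+a)_{kj}\,dz_k-b_{kj}\,d\bar z_k\big).$$
The form in question therefore equals
$$\tfrac i2\big(\det(1+a)-\det b\big)\,\Upsilon_0\wedge\overline{\Upsilon}_0 .$$
Positivity of the Schur complement gives $0\le ba^{-1}b^*<\bar a$. Taking determinants, $|\det b|\le\det a<\det(1+a)$. ∎

## 3. Proof of Theorem A

We use three standard facts about measurable real matrix fields on $B$ with fixed bounds $\|A\|\le\Lambda$ and $\langle A\xi,\xi\rangle\ge\Lambda^{-1}|\xi|^2$.

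* **(E1)** The map $u\mapsto\operatorname{div}(A\nabla u)$ is an isomorphism $H^1_0(B)\to H^{-1}(B)$, with inverse bounded in terms of $\Lambda$. This is the Lax–Milgram theorem.

* **(E2)** There is $p>2$, depending only on $\Lambda$ and the dimension, with the following property. For fixed $f\in C_c^\infty(B)$, the solution $u\in H_0^1$ of $\operatorname{div}(A\nabla u)=f$ is bounded, uniformly in $A$, in $L^\infty(B)$ [GT, Theorem 8.16] and in $W^{1,p}_{\rm loc}(B)$ [Me].

* **(E3)** Every sequence $S_n$ of symmetric such fields has a subsequence that *H-converges* to a bounded, measurable, symmetric, uniformly positive field $A_\infty$ ([Sp], [MT], [JKO, Chapter 5]). This means that, for every $f\in H^{-1}$, the $H^1_0$ solutions of $\operatorname{div}(S_n\nabla\tilde u_n)=f=\operatorname{div}(A_\infty\nabla u)$ satisfy
$$\tilde u_n\rightharpoonup u\ \text{ in }H^1_0,\qquad S_n\nabla\tilde u_n\rightharpoonup A_\infty\nabla u\ \text{ in }L^2 .$$

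**Step 1: rescaling.** If $|\omega^{2,0}_J|\le\frac14$, then $|\omega-\omega_J^{1,1}|\le\frac12$. So $\omega^{1,1}_J$ is nondegenerate, and its signature is constant on the ball.

Suppose the local assertion fails for some $K$. Then for all large $n$ there is a complex structure $J_n$ on a ball $B_{r_n}(p_n)$, with $r_n\le1$, such that
$$\|J_n\|\le K,\qquad |\omega^{2,0}_{J_n}|\le r_n/n^2,\qquad \omega^{1,1}_{J_n}\text{ is definite}.$$
Replacing $J_n$ by $-J_n$ if necessary, we may assume that $\omega^{1,1}_{J_n}$ is positive. By (1), applied in each tangent space, $\omega(v,J_nv)\ge|v|^2/(2K)$. Passing to a subsequence, we may also assume that $\mu(p_n)\to\mu_\infty>0$.

Put $t_n=r_n/n$, so that $t_n\to0$. Identify $T_{p_n}M$ with $\mathbb C^3$ as in Section 1, and define $\Phi_n(x)=\exp_{p_n}(t_nx)$ for $x\in B$. Continue to write $J_n$ for the pulled-back complex structure, and set
$$\omega_n=t_n^{-2}\Phi_n^*\omega,\qquad\lambda_n=\Phi_n^*\lambda,\qquad \Theta_n=t_n^{-1}(d\omega_n-\lambda_n\wedge\omega_n).$$
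The metrics $t_n^{-2}\Phi_n^*g$ converge uniformly to the Euclidean metric. Also $\Theta_n=t_n^{-3}\Phi_n^*(\mu\operatorname{Im}\Upsilon)$. Hence, uniformly on $B$,
$$\omega_n\to\omega_0,\qquad\lambda_n\to0,\qquad\Theta_n\to\mu_\infty\operatorname{Im}\Upsilon_0,\qquad t_n^{-1}(\omega_n)^{0,2}_{J_n}\to0. \tag{9}$$
In particular, for large $n$ the structure $J_n$ is $(2K,\delta_n)$-admissible, with $\delta_n\to0$.

**Step 2: homogenization.** Let $A_n=J_0J_n^T$, and let $S_n$ be its symmetric part. By (4), these fields are uniformly elliptic and $A_n-S_n\to0$ uniformly. Pass to a subsequence along which $S_n$ H-converges to $A_\infty$, and put $T=1+iJ_0A_\infty$.

Fix a real $f\in C_c^\infty(B)$. Let $u_n,\tilde u_n,u\in H^1_0(B)$ solve
$$\operatorname{div}(A_n\nabla u_n)=\operatorname{div}(S_n\nabla\tilde u_n)=\operatorname{div}(A_\infty\nabla u)=f .$$
Each $u_n$ is smooth in $B$, by elliptic regularity. We have
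$$\operatorname{div}\big(A_n\nabla(u_n-\tilde u_n)\big)=\operatorname{div}\big((S_n-A_n)\nabla\tilde u_n\big),$$
so $u_n-\tilde u_n\to0$ in $H^1_0$ by (E1). By (2), (E2) and (E3), the $J_n$-type $(1,0)$ forms
$$\eta_n=2\partial_{J_n}u_n=(1+iJ_0A_n)\,du_n$$
converge weakly in $L^p_{\rm loc}$ to $T\,du$. By (5), $d\eta_n=i\,dd^c_{J_n}u_n$ is bounded in $L^2_{\rm loc}$.

**Step 3: test forms.** Apply Step 2 to three functions $f^1,f^2,f^3$. This gives $u_n^j$, $u^j$ and $\eta_n^j$ for $j=1,2,3$.

By (5), (6) and the $L^\infty$ bound in (E2), each $\eta_n^j\wedge\eta_n^k$ is bounded in $L^2_{\rm loc}$. Its exterior derivative is bounded in $L^1_{\rm loc}$. Put
$$\Omega_n=\eta_n^1\wedge\eta_n^2\wedge\eta_n^3 .$$
The form $d\Omega_n$ is a sum of terms $\pm d\eta^i_n\wedge(\eta^j_n\wedge\eta^k_n)$. So by Cauchy–Schwarz,
$$\Omega_n\text{ and }d\Omega_n\text{ are bounded in }L^1_{\rm loc}. \tag{10}$$

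Lemma 2 with exponents $(p,p)$ gives $\eta^1_n\wedge\eta^2_n\to Tdu^1\wedge Tdu^2$ as distributions, hence weakly in $L^2_{\rm loc}$. Lemma 2 with exponents $(2,p)$ then gives
$$\Omega_n\to\Omega:=Tdu^1\wedge Tdu^2\wedge Tdu^3\in L^1_{\rm loc}\quad\text{as distributions}. \tag{11}$$

**Step 4: Chern's identity in the limit.** Let $\chi\in C_c^\infty(B)$. By Stokes' theorem,
$$\int\chi\,\Omega_n\wedge\Theta_n=t_n^{-1}\int\big(d(\chi\Omega_n)-\chi\,\Omega_n\wedge\lambda_n\big)\wedge\omega_n .$$
Since $\Omega_n$ has type $(3,0)$ and $J_n$ is integrable, the 4-form in parentheses has type $(3,1)$. Thus only $(\omega_n)^{0,2}_{J_n}$ contributes to the right side, which tends to $0$ by (9) and (10). By (9), (10) and (11), the left side tends to $\mu_\infty\int\chi\,\Omega\wedge\operatorname{Im}\Upsilon_0$. Therefore
$$Tdu^1\wedge Tdu^2\wedge Tdu^3\wedge\operatorname{Im}\Upsilon_0=0\quad\text{almost everywhere}. \tag{12}$$

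By (E1), as $f^j$ ranges over $C_c^\infty(B)$, the function $u^j$ ranges over a dense subspace of $H_0^1(B)$. The field $T$ does not depend on the $f^j$. Taking approximating sequences whose gradients converge almost everywhere, we obtain (12) for all real $u^1,u^2,u^3\in H_0^1(B)$. By trilinearity it also holds for complex-valued functions.

Now choose $u^j\in C_c^\infty(B,\mathbb C)$ equal to $z_j$ on $\frac12B$. Then (12) contradicts Lemma 3 at almost every point of $\frac12B$. This proves the local assertion.

**Step 5: the sphere.** This step follows [Br, Lemma 1]. Suppose that $J$ is a complex structure on $S^6$ with $\|J\|\le K$ and $|\omega_J^{2,0}|\le c$. Apply the local assertion with $r=1$ at every point. It shows that the symmetric form $\omega_J^{1,1}(\cdot,J\cdot)$ has constant real signature $(4,2)$ or $(2,4)$.

Hence $TS^6=E_4\oplus E_2$ with orientable summands of ranks 4 and 2. Since $H^2(S^6)=0$, we get $e(TS^6)=e(E_4)\,e(E_2)=0$. This is impossible, because $S^6$ has Euler characteristic 2. ∎

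## 4. Proof of Theorem B

Write $J=\mathsf J+E$, and suppose that $\varepsilon=\max\|E\|<1/\sqrt5$. Then $\omega(v,Jv)\ge(1-\varepsilon)|v|^2$.

**Step 1: $H^{0,1}(M,J)\ne0$.** For $S^6$ this observation is due to Gray [G2].

The map $1-J\mathsf J=2-E\mathsf J$ is an isomorphism of complex vector bundles $(TM,\mathsf J)\to(TM,J)$. Since $\Upsilon$ trivialises the canonical bundle of $\mathsf J$, we get $c_1(J)=0$. The Hirzebruch–Riemann–Roch theorem then gives
$$1-h^{0,1}+h^{0,2}-h^{0,3}=c_1c_2/24=0 .$$
A holomorphic 3-form $\Omega$ is closed, hence exact because $b_3=0$. So $\int\Omega\wedge\bar\Omega=0$, and $\Omega=0$. By Serre duality $h^{0,3}=0$, and therefore $h^{0,1}\ge1$.

**Step 2: an exact $(1,1)$-form.** Let $\alpha$ be a $\bar\partial$-closed $(0,1)$-form that is not $\bar\partial$-exact. Consider the operator $u\mapsto dd^cu\wedge\omega^2$ on real functions.

By (2), its principal symbol is a nonzero constant multiple of $\omega(\mathsf J\xi,J\mathsf J\xi)$, so it is elliptic of index zero. By the maximum principle, its kernel consists of the constants. Since $d(\omega^2)=0$, its image lies in the space of 6-forms of integral zero, and hence equals that space.

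We can therefore choose $u$ so that
$$F=d(\alpha+\bar\alpha+d^cu)\qquad\text{satisfies}\qquad F\wedge\omega^2=0 .$$
The real form $F$ has $J$-type $(1,1)$.

Moreover $F\ne0$. Indeed, $b_1(M)=0$ because $\mathrm{Ric}>0$. So if $F=0$, then $\alpha+\bar\alpha+d^cu=dw$ for some function $w$. This gives $\alpha=\bar\partial(w-iu)$, contrary to the choice of $\alpha$.

**Step 3: a lower bound for the anti-invariant part.** Write $F=da$ with $d^*a=0$. Bochner's formula and the inequality $|\nabla a|^2\ge\frac12|da|^2$ give
$$\|F\|_2^2=\|\nabla a\|_2^2+5\|a\|_2^2\ge\tfrac12\|F\|_2^2+5\|a\|_2^2 .$$
Thus $\|a\|_2\le\|F\|_2/\sqrt{10}$.

Decompose $F=F'+F''$, where $F'$ has $\mathsf J$-type $(1,1)$ and $F''$ has $\mathsf J$-type $(2,0)+(0,2)$. The form $F'$ is primitive, because $F\wedge\omega^2=0$. Hence
$$F\wedge F\wedge\omega=(|F''|^2-|F'|^2)\,\mathrm{vol},\qquad F'\wedge\operatorname{Im}\Upsilon=0,\qquad|F''\wedge\operatorname{Im}\Upsilon|=\sqrt2\,|F''| .$$
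By $SU(3)$-invariance, it suffices to check the last identity for $F''=\operatorname{Re}(dz_1\wedge dz_2)$. This form has norm $\sqrt2$, and
$$F''\wedge\operatorname{Im}\Upsilon_0=2\,dx_1\wedge dy_1\wedge dx_2\wedge dy_2\wedge dy_3 .$$

By Stokes' theorem, $\int F\wedge F\wedge\omega=\int a\wedge F\wedge d\omega=3\int a\wedge F''\wedge\operatorname{Im}\Upsilon$. Therefore
$$\|F'\|_2^2-\|F''\|_2^2\le3\sqrt2\,\|a\|_2\|F''\|_2\le\tfrac3{\sqrt5}\|F\|_2\|F''\|_2 .$$
Put $x=\|F''\|_2/\|F\|_2$. The inequality reads $1-2x^2\le3x/\sqrt5$, that is,
$$(\sqrt5\,x-1)\big(1+2x/\sqrt5\big)\ge0 .$$
Hence $x\ge1/\sqrt5$.

**Step 4: an upper bound.** Since $F$ has $J$-type $(1,1)$, we have $F(Jv,w)+F(v,Jw)=0$. Thus
$$2F''(\mathsf Jv,w)=F(\mathsf Jv,w)+F(v,\mathsf Jw)=-F(Ev,w)-F(v,Ew).$$
Taking Hilbert–Schmidt norms of these bilinear forms gives $|F''|\le\varepsilon|F|$ at every point. So $x\le\varepsilon<1/\sqrt5$, which contradicts Step 3. ∎

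## 5. Proof of Theorem C

In real dimension two there is nothing to prove, so let the dimension be $2m\ge4$. Let $J_n\to J$ locally uniformly, with each $J_n$ integrable.

Near a given point, choose coordinates with $J(0)=J_0$. After a dilation, $J_n\to J$ uniformly on $B$, and both $J$ and $J_n$, for large $n$, are $(2,\delta)$-admissible with $\delta$ as in Lemma 1. Let $A$ and $A_n$ be the associated matrix fields.

Given a real $u\in C_c^\infty(B)$, put $f=\operatorname{div}(A\nabla u)$. Let $u_n\in H_0^1(B)$ solve $\operatorname{div}(A_n\nabla u_n)=f$. Then $u_n$ is smooth in $B$, and
$$\operatorname{div}\big(A_n\nabla(u_n-u)\big)=\operatorname{div}\big((A-A_n)\nabla u\big).$$
So $u_n\to u$ in $H^1_0$ by (E1), and $d^c_{J_n}u_n\to d^c_Ju$ in $L^2$.

By (5), the forms $G_n=dd^c_{J_n}u_n$ are bounded in $L^2_{\rm loc}$. Hence they converge weakly in $L^2_{\rm loc}$ to $G=dd^c_Ju$. Since $J_n\to J$ uniformly, the identity $G_n(J_n\cdot,J_n\cdot)=G_n$ passes to the limit. So $G$ has $J$-type $(1,1)$.

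For vector fields $X,Y$ of $J$-type $(0,1)$, we have $d^c_Ju(X)=iXu$ and $d^c_Ju(Y)=iYu$. Therefore
$$0=G(X,Y)=du\big((J+i)[X,Y]\big)=2i\,du\big([X,Y]^{1,0}\big).$$
As $u$ is arbitrary, $[X,Y]^{1,0}=0$. By the Newlander–Nirenberg theorem, $J$ is integrable. ∎

## 6. Proof of Theorem D

We use a holomorphic version, with parameters, of the classical Cartan–Kähler construction of special Lagrangian submanifolds (compare [HL]).

**Step 1: complexification.** Choose real-analytic coordinates centred at $p$, and extend $\omega$ holomorphically to a neighbourhood of $0\in\mathbb C^6$.

Given a real-analytic complex structure, extend its bundle $T^{0,1}$ holomorphically and apply the Frobenius theorem. This gives a bijection between two sets:

* germs at $p$ of real-analytic complex structures;
* germs at $0$ of holomorphic foliations of $\mathbb C^6$ with 3-dimensional leaves, whose tangent plane $L$ at $0$ satisfies $L\cap\bar L=0$.

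The inverse map restricts the tangent distribution of the foliation to $\mathbb R^6$. By the identity theorem, the complex structure is $\omega$-compatible exactly when $\omega$ pulls back to zero on every leaf.

**Step 2: adapted coordinates.** Let $L$ be the $(0,1)$-space of $J_p$. Both $L$ and $\bar L$ are Lagrangian for $\omega(0)$. So there are complex linear coordinates $(s,y)\in\mathbb C^3\times\mathbb C^3$ with
$$L=\{y=0\},\qquad\bar L=\{s=0\},\qquad\omega(0)=\sum ds_j\wedge dy_j .$$
Put $\sigma_1=ds_2\wedge ds_3$, and define $\sigma_2,\sigma_3$ cyclically. Write the $(1,2)$-part of $d\omega(0)$ as $\sum C_{ij}\,\sigma_i\wedge dy_j$.

The $(2,3)$-part of the identity $\omega\wedge d\omega=0$ says that $\sum C_{ij}\,dy_i\wedge dy_j=0$. So $C$ is symmetric. Also $C\neq0$, because $d\omega(0)$ is real and nonzero and has no $(3,0)$ or $(0,3)$ part.

Under a change of basis of $L$, with the dual change on $\bar L$, the matrix $C$ transforms as a quadratic form, up to a nonzero factor. We may therefore assume that $C_{33}\ne0$.

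**Step 3: the equations.** Consider a foliation whose tangent plane at $0$ is close to $L$. Its leaves are the graphs $y=Y(s,t)$, $t\in\mathbb C^3$, for a unique holomorphic germ $Y$ with $Y(0,t)=t$. Conversely, every such germ defines a foliation. Put
$$V_j=\partial_{s_j}+\sum_k(\partial_{s_j}Y_k)\,\partial_{y_k}.$$
We claim that $\omega$ vanishes on the leaves if and only if
$$\omega(V_1,V_2)=0\quad\text{on }\{s_3=0\}, \tag{13}$$
$$\omega(V_1,V_3)=\omega(V_2,V_3)=d\omega(V_1,V_2,V_3)=0. \tag{14}$$
Necessity is clear. Conversely, (14) says that the pullback of $\omega$ to a leaf is closed and has the form $w\,ds_1\wedge ds_2$. Thus $\partial_{s_3}w=0$, and (13) gives $w=0$.

**Step 4: solving.** By the hypotheses on $J_p$, equations (13) and (14) hold at the jet $s=Y=0$, $\partial_sY=0$.

Equation (13) is affine in $\partial_{s_2}Y_1$, with coefficient $1$ at this jet. System (14) is affine in $\partial_{s_3}Y$. At this jet its coefficient matrix has rows $(1,0,0)$, $(0,1,0)$ and $(C_{31},C_{32},C_{33})$, so it is invertible.

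Prescribe arbitrary holomorphic germs
$$Y_2(s_1,s_2,0,t),\qquad Y_3(s_1,s_2,0,t),\qquad Y_1(s_1,0,0,t),$$
subject only to $Y(0,t)=t$ and to their first $s$-derivatives at the origin being small. By the Cauchy–Kovalevskaya theorem, (13) determines $Y_1$ uniquely on $\{s_3=0\}$. By the same theorem, (14) then determines $Y$ uniquely. The resulting tangent plane at $0$ is close to $L$, so it meets its conjugate trivially.

This is the asserted parametrisation. If the prescribed first $s$-derivatives vanish at the origin, then $\partial_sY(0,0)=0$, and the resulting complex structure has value $J_p$ at $p$. ∎
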